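\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,clrscode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ot}{\tilde O}
\newcommand{\Dist}{\mathrm{Dist}}

\begin{document}
\title{Locating the Threshold: When Can Hamming and $\ell_p$ Distances\\ Be Approximated in $\ot(1)$ Time Per Alignment?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a pattern of length $m$ and a text of length $n$, we want a $1\pm\epsilon$ approximation of their distance at every alignment. For the Hamming distance, Kopelowitz and Porat achieved $\ot(n/\epsilon)$ time, and Uzna\'nski recently reached $\ot(n)$ time for all $\epsilon\ge m^{-1/2}$. Known lower bounds for general algorithms left room for near-linear time down to $\epsilon=m^{-3/4}$. For $\ell_1$ and other $\ell_p$ distances the best bound was still $\ot(n/\epsilon)$.

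We show that $\epsilon=m^{-1/2}$ is the threshold for all of these problems. For the Hamming distance, and for every $\ell_p$ with $p$ not an even integer, almost linear time at $\epsilon=m^{-1/2-\delta}$ implies that either $\omega=2$ or Boolean matrices can be multiplied polynomially faster than $N^\omega$. Conversely, for every fixed $p>0$ we approximate all $\ell_p$ distances in $\ot(n+n(m\epsilon^2)^{-1/(2p+1)})$ time, which is near-linear up to the threshold. For $\ell_1$ we also obtain a deterministic $n^{1+o(1)}/\sqrt\epsilon$ time approximation, and we compute all distances up to $k$ exactly in $\ot(n+n\sqrt k/m^{1/4})$ time.

The lower bound hides many small matrix products in the Fourier coefficients of the two strings, where Parseval's identity limits the effect of the approximation error. The algorithms come from a reduction to the Hamming distance that \emph{gains} accuracy: after $\ot(\sigma)$ convolutions, relative error about $\epsilon\sigma^p$ suffices.
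\end{abstract}

\section{Introduction}
Let $T$ be a text of length $n$ and $P$ a pattern of length $m\le n$, both with integer symbols. For a constant $p\ge0$ and a location $0\le x\le n-m$, put
\[
d_p(x)=\sum_{i=0}^{m-1}\bigl|T[x+i]-P[i]\bigr|^p ,
\]
where $0^0=0$. Thus $d_0$ is the Hamming distance, and for $p>0$ the value $d_p$ is the $p$th power of the $\ell_p$ distance. The problem $\Dist_p(\epsilon)$ asks for every $d_p(x)$ up to a factor $1\pm\epsilon$. Taking $p$th roots changes $\epsilon$ only by a constant factor.

If $p$ is a positive even integer, then $p+1$ convolutions give the exact answers. We call every other $p\ge0$ \emph{nontrivial}. In particular, $0$ and $1$ are nontrivial.

Exact Hamming distances can be computed with one convolution per symbol~\cite{FP74}, or in $\ot(n\sqrt m)$ time~\cite{Abr87}. Karloff~\cite{Kar93} solved $\Dist_0(\epsilon)$ in $\ot(n/\epsilon^2)$ time, and Kopelowitz and Porat~\cite{KP15,KP18} lowered this to $\ot(n/\epsilon)$. The exponent of $1/\epsilon$ then fell to $0.93$~\cite{CJVX23} and to $2/3$~\cite{FKN26}. Chan et al.~\cite{CGKKP20} discovered that for long enough patterns no dependence on $\epsilon$ is needed: the time is $\ot(n)$ when $\epsilon\ge m^{-1/28}$. Very recently Uzna\'nski~\cite{Uzn26} obtained $\ot(n+n/(m\epsilon^2))$ time, which extends this range to $\epsilon\ge m^{-1/2}$.

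Less is known for $p>0$. Lipsky and Porat~\cite{LP11} solved $\Dist_1(\epsilon)$ in $\ot(n/\epsilon^2)$ time. Gawrychowski and Uzna\'nski~\cite{GU18} achieved $\ot(n/\epsilon)$, and Studen\'y and Uzna\'nski~\cite{SU19} extended that bound to every constant $p$. To our knowledge it has not been improved.

\paragraph{Lower bounds from matrix multiplication.}
Let $\omega$ be the exponent of bilinear matrix multiplication over $\mathbb Q$. A folklore reduction~\cite{Cli09} encodes a $\sqrt m\times\sqrt m$ Boolean matrix product in exact Hamming distances. A refinement in~\cite{GU18} shows that for $\frac12<a\le1$, accuracy $\epsilon=m^{-a}$ suffices for a product of shape roughly $\sqrt m\times m^{a-1/2}\times\sqrt m$. This is an obstacle for combinatorial algorithms. For general algorithms it says nothing when $a\le3/4$, because such thin products take only $m^{1+o(1)}$ time~\cite{Uzn26r}.

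\paragraph{The challenge -- finding the threshold.}
How much accuracy can be had in near-linear time? Fast matrix multiplication has helped with this problem before~\cite{CGKKP20,CJVX23}, so one could hope that it pushes the Hamming distance past $m^{-1/2}$. For $\ell_1$, no polynomially small $\epsilon$ was known to be attainable.

\subsection{Our results and techniques.}
Our first result is a lower bound that applies to all algorithms and starts at $a=\frac12$.

\begin{theorem}\label{thm:lower}
Fix a nontrivial $p$ and $a>\frac12$, and let $\beta=\min\bigl\{\frac{a-1/2}{p+1},\frac12\bigr\}$. Suppose that for some $\delta>0$, the problem $\Dist_p(m^{-a})$ with $n=2m$ can be solved with probability $2/3$ in $O(m^{1+(\omega-2)\beta-\delta})$ time. Then for some $\delta'>0$, two $N\times N$ Boolean matrices can be multiplied with high probability in $O(N^{\omega-\delta'})$ time.
\end{theorem}

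Our second result gives faster algorithms for all $\ell_p$ distances.

\begin{theorem}\label{thm:upper}
Fix $p>0$.
\begin{enumerate}
\item[(a)] $\Dist_p(\epsilon)$ can be solved with high probability in $\ot\bigl(n+n(m\epsilon^2)^{-1/(2p+1)}\bigr)$ time.
\item[(b)] $\Dist_p(\epsilon)$ can be solved deterministically in $n^{1+o(1)}\epsilon^{-1/(p+1)}$ time.
\item[(c)] If $p$ is an integer, then all locations with $d_p(x)\le k$, together with their exact distances, can be found deterministically in $\ot\bigl(n+n(k/\sqrt m)^{1/(p+1)}\bigr)$ time.
\end{enumerate}
\end{theorem}

For $\ell_1$ at $\epsilon=m^{-1/2}$, part (a) reduces the time from $\ot(n\sqrt m)$ to $\ot(n)$. For $\ell_1$, part (c) replaces the bound $\ot(n+nk/\sqrt m)$ of~\cite{GU18} by $\ot(n+n\sqrt k/m^{1/4})$. We show in Section~\ref{sec:folklore} that this is conditionally optimal for combinatorial algorithms.

Combining the two theorems, and using~\cite{Uzn26} for the algorithm when $p=0$, we obtain the threshold.

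\begin{cor}
Assume that $\omega>2$ and that Boolean matrix multiplication has no randomized $O(N^{\omega-\delta})$ time algorithm for any $\delta>0$. Fix a nontrivial $p$ and $a>0$. Then $\Dist_p(m^{-a})$ has a randomized $n^{1+o(1)}$ time algorithm if and only if $a\le\frac12$.
\end{cor}

A recent preprint~\cite{OAI26} announces that $\omega=9/4$, which would remove the first assumption. Our proofs do not use it. We do not determine the exact exponent for $a>\frac12$, where our upper and lower bounds differ. Nor do we speed up the Hamming algorithm of~\cite{Uzn26}, which part (a) uses as a black box.

\paragraph{Hiding products in the spectrum.}
To tolerate more error, the earlier reduction makes one large product thinner, and this makes it easy. We instead use $D$ small \emph{square} products of size $b\times b$, where $m=4b^2D$. We encode the normalized Fourier transform of this batch, with random signs to keep its entries small. Each product is then a Fourier coefficient of the array of distances.

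Every Hamming distance may be off by $\epsilon m$, and the errors may be adversarial. By Parseval's identity, a typical Fourier coefficient is nevertheless off by only about $\epsilon m/\sqrt D=2\epsilon b\sqrt m$. Once $\epsilon$ is polynomially below $m^{-1/2}$, we can take $b$ polynomially large and still round most entries correctly. Section~\ref{sec:lower} repairs the other entries and uses the batch as the bottom of a recursive matrix multiplication algorithm.

\paragraph{Trading convolutions for accuracy.}
We write $|u-v|^p$ as a short sum of equality tests, in which a test at scale $s$ has weight $O(s^p)$. If two symbols are known to be within $O(\sigma s)$ of each other, the test can be carried out modulo $O(\sigma)$. All such pairs are counted exactly by $O(\sigma)$ convolutions.

For locations at distance at most $K$, we show that the remaining pairs that matter have both endpoints in a common set of $\ot(K/(\sigma s)^p)$ positions. A Hamming algorithm with relative error $\eta$ handles these pairs with weighted error $\ot(\eta K/\sigma^p)$. This reduction occupies Sections~\ref{sec:algo}--\ref{sec:marks}.

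\section{Preliminaries}
We write $[N]=\{0,\dots,N-1\}$. Symbols lie in $[U]$, and $\epsilon\le\frac12$. The numbers $U$, $1/\epsilon$ and $k$ are at most polynomial in $n$, and the constant $p$ is rational. The model is a word RAM with $\Theta(\log n)$-bit words. The notation $\ot$ hides powers of $\log n$, which may depend on $p$.

A \emph{convolution} takes two binary strings of length $O(m)$ and returns the number of aligned pairs of ones at every location. It costs $O(m\log m)$ time~\cite{FP74}. We also use the following algorithms.

\begin{theorem}[known]\label{thm:known}
For a pattern of length $m$, a text of length $2m$, and $0<\eta\le\frac12$, the problem $\Dist_0(\eta)$ can be solved
\begin{enumerate}
\item[(i)] with high probability in $\ot(m+\eta^{-2})$ time~\cite[Theorem 1.1]{Uzn26};
\item[(ii)] deterministically in $m^{1+o(1)}/\eta$ time~\cite[Theorem 1.4]{FJX25};
\item[(iii)] deterministically in $\ot(m/\eta^2)$ time~\cite{Kar93}.
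\end{enumerate}
Moreover, (iv) all Hamming distances that are at most $k$ can be computed exactly and deterministically in $\ot(m+k\sqrt m)$ time~\cite{GU18}.
\end{theorem}

\paragraph{Simplifying assumptions.}
We assume that $m$ exceeds a large constant. Before calling a Hamming algorithm we rename the symbols by sorting, and pad the text to twice the pattern length. Item (i) is stated in~\cite{Uzn26} with expected time and for $\eta\ge m^{-O(1)}$. Neither restriction matters: long runs can be cut off, and accuracy $1/(4m)$ already gives exact answers. Taking medians of $O(\log n)$ runs raises success probability $2/3$ to $1-n^{-c}$ for any constant $c$. We therefore analyze our reductions as if every call succeeds.

\section{The Folklore Reduction}\label{sec:folklore}
We first recall the encoding of~\cite{Cli09}, which is the case $D=1$ of the next lemma.

\begin{lemma}\label{lem:layout}
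Let $F_t,G_t$, for $t\in[D]$, be $b\times b$ matrices with entries in $\{0,1\}$, and let $m=4b^2D$. In $O(m)$ time one can build a pattern of length $m$ and a text of length $2m$, consisting of blanks and symbols $1,\dots,b$, with the following property. For all $w\in[2D-1]$ and $i,j\in[b]$, the number of aligned equal non-blank symbols at location
\[
x(w,i,j)=2b^2w+bi+(b+1)j+b-1
\]
is entry $(i,j)$ of $\sum_{t+t'=w}F_tG_{t'}$.
\end{lemma}
\begin{proof}
For $t,t'\in[D]$ and $i,h,j\in[b]$ put
\[
\alpha(t,i,h)=2b^2t+bi+h,\qquad \alpha'(t',h,j)=2b^2t'+(b+1)j+b-1-h .
\]
Both maps are injective with values in $[m/2]$. If $F_t[i,h]=1$, write $h+1$ at pattern position $m/2-1-\alpha(t,i,h)$. If $G_{t'}[h,j]=1$, write $h+1$ at text position $m/2-1+\alpha'(t',h,j)$. All other positions are blank.

Two written symbols are equal exactly when they have the same $h$. They are then aligned at location $\alpha+\alpha'=x(t+t',i,j)<m$. The map $x$ is injective, since $\lfloor x/(2b^2)\rfloor=w$ and $x+1\equiv j\pmod b$.
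\end{proof}

To count matches with an $\ell_p$ algorithm we take finite differences, as in the exact reductions of~\cite{LP08,LUW19}. Stretching the alphabet lets us treat non-integer $p$ as well.

\begin{lemma}\label{lem:matches}
Fix a nontrivial $p$ and constants $a,\gamma>0$. Given a pattern of length $m$ and a text of length $2m$ over $[b+2]$, where $b\le m$, the number of matches at every location can be estimated with additive error $O(m^{1-a+\gamma p}b^p)$. This takes $\ot(m)$ time and $O(1)$ calls to $\Dist_p(m^{-a})$ on strings of the same lengths.
\end{lemma}
\begin{proof}
Let $\phi(z)=|z|^p$. On the integers, $\phi$ is not a polynomial. Indeed, such a polynomial would have degree $p$ and would equal $z^p$. Its values at $-1$ and $0$ would then force $p$ to be even and positive.

Fix an integer $J\ge p+a/\gamma$, and let $\Delta(z)=\sum_{l=0}^J(-1)^{J-l}\binom Jl\phi(z+l)$. Since $\phi$ is not a polynomial, there is a constant integer $z_0$ with $\Delta(z_0)\ne0$. Put $W=\lceil m^\gamma\rceil$. For an integer $z\neq0$, the interval $[Wz+z_0,Wz+z_0+J]$ is at distance at least $W/2$ from zero. The value $\Delta(Wz+z_0)$ equals $\phi^{(J)}$ at some point of this interval, so its absolute value is $O(W^{p-J})=O(m^{-a})$.

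For each $l=0,\dots,J$, replace every text symbol $u$ by $Wu+|z_0|+z_0+l$ and every pattern symbol $v$ by $Wv+|z_0|$. The resulting distances satisfy $d^{(l)}(x)=O(m(Wb)^p)$, and
\[
\sum_l(-1)^{J-l}\binom Jl d^{(l)}(x)=\sum_{i\in[m]}\Delta\bigl(W(T[x+i]-P[i])+z_0\bigr).
\]
Up to $O(m^{1-a})$, the right side is $\Delta(z_0)$ times the number of matches. Approximating the $d^{(l)}$ adds an error of $O(m^{1-a}(Wb)^p)$.
\end{proof}

\paragraph{Optimality for bounded $\ell_1$ distances.}
Following~\cite{GU18}, take $D=1$, and let only the first $c$ columns of $F_0$ and the first $c$ rows of $G_0$ be nonzero. Write blanks as $0$. For $e\in\{-1,0,1\}$, let $d^e$ be the $\ell_1$ distances after $e$ is added to each non-blank text symbol. Then $d^1-2d^0+d^{-1}$ is twice the number of non-blank matches, so it reveals $F_0G_0$.

All of these distances are at most $k=3bc^2$, and $m^{3/4}\sqrt k=\Theta(b^2c)$. A full $b\times b$ product is a sum of $\lceil b/c\rceil$ such products. Hence a combinatorial algorithm with running time $O((m^{3/4}\sqrt k)^{1-\delta})$ for $n=2m$ would give a combinatorial $O(b^{3-2\delta})$ time algorithm for Boolean matrix multiplication. As $c$ ranges from $1$ to $b$, this matches Theorem~\ref{thm:upper}(c) for $p=1$ and all $k$ between $\Theta(\sqrt m)$ and $\Theta(m^{3/2})$.

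\section{New Lower Bound}\label{sec:lower}
Let $p,a,\beta,\delta$ be as in Theorem~\ref{thm:lower}, and let $\theta=1+(\omega-2)\beta-\delta$ be the exponent of the assumed algorithm. Since it writes $m+1$ outputs, $\theta\ge1$. The main step is the following lemma.

\begin{lemma}\label{lem:batch}
Fix a prime $q$ and $0<\beta'<\beta$. Let $D$ be a power of two, let $m=4b^2D$, and suppose that $b=O(m^{\beta'})$. Then any $D$ pairs $(A_\xi,B_\xi)_{\xi\in[D]}$ of $b\times b$ matrices over $\mathbb F_q$ can be multiplied with high probability in $\ot(m^\theta)$ total time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $0<\beta'<\beta$ and a bilinear algorithm over $\mathbb Q$ that multiplies $n_0\times n_0$ matrices using $r_0=n_0^{\omega'}$ products. Here $\omega'\ge\omega$ can be taken arbitrarily close to $\omega$. Let $q$ be a prime dividing no denominator of its coefficients, so that the algorithm also works over $\mathbb F_q$.

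A Boolean product reduces to $O(\log N)$ products over $\mathbb F_q$. In each of them, replace the ones of the first matrix by independent uniform field elements. A zero entry of the Boolean product stays zero, and any other entry is nonzero with probability $1-1/q$.

For an integer $\ell$, let $D$ be the least power of two with $D\ge r_0^\ell$. Put
\[
b=\bigl\lceil D^{\beta'/(1-2\beta')}\bigr\rceil,\qquad m=4b^2D,\qquad N=n_0^\ell b .
\]
Consecutive values of $\ell$ give values of $N$ within a constant factor, so by padding it suffices to treat these sizes. We have $b=\Theta(m^{\beta'})$ and $N^{\omega'}=\Theta(Db^{\omega'})=\Theta(m^{1+(\omega'-2)\beta'})$.

Run $\ell$ recursive levels of the bilinear algorithm. This leaves at most $D$ products of $b\times b$ matrices, which we compute together by Lemma~\ref{lem:batch}. Since $r_0\ge n_0^2$, the linear combinations cost $O(Db^2)=O(m)$ per level. The total time is $\ot(m^\theta)$. As a power of $N$, this has exponent
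\[
\frac{\omega'\theta}{1+(\omega'-2)\beta'} .
\]
As $\omega'\to\omega$ and $\beta'\to\beta$, the exponent tends to $\omega\theta/(\theta+\delta)<\omega$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:batch}. Choose $\gamma>0$ with
\begin{equation}\label{eq:slack}
\gamma p+(p+1)\beta'<a-\tfrac12 .
\end{equation}

\paragraph{Spreading the batch.}
View the entries as integers in $[q]$. Let $\zeta=e^{2\pi\mathrm i/D}$, draw independent uniform signs $s_\xi\in\{-1,1\}$, and for $t\in[D]$ define
\[
F_t=\frac1{\sqrt D}\sum_{\xi}s_\xi\zeta^{t\xi}A_\xi,\qquad
G_t=\frac1{\sqrt D}\sum_{\xi}s_\xi\zeta^{t\xi}B_\xi .
\]
By Hoeffding's inequality, with high probability all entries of these matrices have absolute value $O(\sqrt{\log m})$. This use of random signs is as in~\cite{AC09}. If the bound fails, we return arbitrary matrices. Orthogonality of characters and $s_\xi^2=1$ give, for $w\in[D]$,
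\begin{equation}\label{eq:conv}
C_w:=\sum_{t+t'\equiv w\ (\mathrm{mod}\ D)}F_tG_{t'}=\sum_\xi\zeta^{w\xi}A_\xi B_\xi,
\qquad\text{so}\qquad
A_\xi B_\xi=\frac1D\sum_w\zeta^{-w\xi}C_w .
\end{equation}

\paragraph{Calling the algorithm.}
Compute all $F_t$ and $G_t$ by FFT in $\ot(m)$ time, with entrywise error at most $m^{-a}$. Split the entries into real and imaginary parts, then by sign, and then into binary digits. This expresses each of the two rounded sequences as a linear combination of $O(\log m)$ sequences of $0/1$ matrices. The absolute values of the coefficients sum to $O(\sqrt{\log m})$.

Apply Lemma~\ref{lem:layout} to each of the $O(\log^2m)$ pairs of sequences. Write pattern blanks as $0$ and text blanks as $b+1$, so that blanks match nothing, and estimate the numbers of matches by Lemma~\ref{lem:matches}. Combine the estimates linearly, and add the results for $t+t'=w$ and $t+t'=w+D$. In $\ot(m^\theta)$ time we obtain every entry of every $C_w$ with error at most
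\[
E=O\bigl(m^{1-a+\gamma p}\,b^p\log m\bigr).
\]
This includes the effect of rounding, since an entry of $C_w$ is a sum of $Db\le m$ products. From $\sqrt D=\sqrt m/(2b)$ and \eqref{eq:slack} we get $E=o(\sqrt D)$.

\paragraph{Bounding the noise.}
Fix a row and a column, and let $e_w$ be the error in that entry of $C_w$. Applying the inverse transform in \eqref{eq:conv} to the estimates gives errors $\hat e_\xi=\frac1D\sum_w\zeta^{-w\xi}e_w$. Whatever the $e_w$ are, Parseval's identity yields
\[
\sum_\xi|\hat e_\xi|^2=\frac1D\sum_w|e_w|^2\le E^2 .
\]
Hence at most $16E^2=o(D)$ indices $\xi$ have $|\hat e_\xi|\ge\frac14$. Compute the inverse transform to within $\frac18$, round to the nearest integer, and reduce modulo $q$. For every other $\xi$ the result is correct.

We now have a procedure that, on every batch, gets at most a fraction $\nu=o(1)$ of the $Db^2$ output entries wrong in expectation.

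\paragraph{Correcting the errors.}
We finish by random self-reduction~\cite{BLR93}. Suppose first that the batch is uniformly random. Choose three independent uniform offsets, and use them to shift cyclically the index $\xi$, the rows of all $A_\xi$, and the columns of all $B_\xi$. Run the procedure and undo the shifts. The shifted batch is uniform and independent of the offsets. Thus any fixed output entry is read from a uniform position that is independent of the run, and it is wrong with probability at most $\nu$.

For an arbitrary batch, write $A_\xi=A^0_\xi+A^1_\xi$ and $B_\xi=B^0_\xi+B^1_\xi$, with all $A^0_\xi,B^0_\xi$ independent and uniform. Each of the four batches $(A^i_\xi,B^j_\xi)_\xi$ is uniform, and their products sum to $A_\xi B_\xi$. So each entry of the computed sum is wrong with probability at most $4\nu<\frac13$. The entrywise majority of $O(\log m)$ independent repetitions is correct everywhere with high probability. This proves Lemma~\ref{lem:batch}.\qed

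\section{New Algorithm}\label{sec:algo}
All three parts of Theorem~\ref{thm:upper} come from one reduction.

\begin{theorem}\label{thm:reduction}
Fix $p>0$, and let $1\le\sigma\le n^{O(1)}$ be an integer. There is a deterministic reduction that solves $\Dist_p(\epsilon)$ using $\ot(n\sigma)$ time and $\ot(n/m)$ calls to $\Dist_0(\eta)$ on strings of length $O(m)$, where $1/\eta=\ot\bigl(1+1/(\epsilon\sigma^p)\bigr)$.
\end{theorem}

We need two lemmas, which are proved in Sections~\ref{sec:tests} and~\ref{sec:marks}. A \emph{test of width $s$}, for a positive integer $s$, is a function
\[
\tau(u,v)=f(u)\,g(v)\cdot\mathbf 1\bigl[\lfloor u/s\rfloor-\lfloor v/s\rfloor=o\bigr],
\]
where $o\in\{-3,\dots,3\}$ and $f,g:[U]\to\{0,1\}$ are computable in $\ot(1)$ time. A pair \emph{passes} if $\tau(u,v)=1$. Note that a passing pair has $|u-v|<4s$.

\begin{lemma}\label{lem:tests}
For every constant $c$ one can construct in $\ot(1)$ time $L=O(\log^5n)$ tests $\tau_l$ of widths $s_l\le U$, and weights $w_l$ with $|w_l|=O(s_l^p)$, such that
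\[
\Bigl|\,|u-v|^p-\sum_lw_l\tau_l(u,v)\Bigr|\le n^{-c}\qquad\text{for all }u,v\in[U].
\]
\end{lemma}

Put $\lambda=\lceil\log_{5/4}(2m)\rceil$.

\begin{lemma}\label{lem:marks}
Let $r\le m/(4\lambda)$ and $m_1\le\lceil m/2\rceil$. Let $S$ be a string of length $m+r$, and let $Y\subseteq[r+1]$ contain $0$. Suppose that $\sum_{i\in[m]}|S[i+y]-P[i]|^p\le K$ for all $y\in Y$. Given a positive multiple $H\le n^{O(1)}$ of $3$, one can deterministically in $\ot(m)$ time mark at most
\[
M=8\lambda(14\lambda/H)^pK
\]
positions in each of $P[0..m_1-1]$ and $S[0..m_1+r-1]$, and compute reference values $\mu[j]$ for $j\in[m_1+r]$, with the following property. For all $i\in[m_1]$ and $y\in Y$, each of $P[i]$ and $S[i+y]$ that is unmarked lies within $H$ of both $\mu[i]$ and $\mu[i+y]$.
\end{lemma}

\begin{figure}[t]
\begin{codebox}
\Procname{$\proc{Approx-Distances}(T,P,\epsilon,\sigma)$}
\li construct the tests $\tau_l$ and their weights $w_l$
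\li $X\gets$ all locations; $K\gets\lceil mU^p\rceil$
\li \While $K\ge1$
\li \Do \For each group of $X$, each half of $P$, and each test $\tau_l$
\li \Do compute the marks for $H=6\sigma s_l$
\li count the passing pairs with an unmarked endpoint by $O(\sigma)$ convolutions
\li estimate the other passing pairs by one call to $\Dist_0(\eta)$
\End
\li for $x\in X$, let $e(x)$ be the weighted sum of the counts
\li report $e(x)$ and remove $x$ from $X$ whenever $e(x)\ge3K/8$
\li $K\gets K/2$
\End
\li report $0$ for every $x\in X$
\end{codebox}
\caption{The reduction to the Hamming distance.}\label{fig:algo}
\end{figure}

The reduction is shown in Figure~\ref{fig:algo}. A \emph{phase} is one iteration of the while loop. It receives a set $X$ of locations with $d_p(x)\le K$, and it estimates these distances with small additive error.

\paragraph{Groups and halves.}
Cut the locations into $O(\lambda n/m)$ intervals of at most $\lfloor m/(4\lambda)\rfloor+1$ locations each. A \emph{group} is a nonempty intersection of $X$ with an interval. If its first and last elements are $x_0$ and $x_0+r$, let $S=T[x_0..x_0+m+r-1]$, and let $Y$ be the group translated by $-x_0$. Then $0,r\in Y$.

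We describe how to handle the first $m_1=\lceil m/2\rceil$ positions of $P$. The other $\lfloor m/2\rfloor$ positions are handled in the same way after reversing $P$ and $S$, which replaces $Y$ by $r-Y$.

Fix a test $\tau$ of width $s$. For each $y\in Y$ we want the number of passing pairs $(S[i+y],P[i])$ with $i\in[m_1]$. Apply Lemma~\ref{lem:marks} with $H=6\sigma s$. Call position $j$ of either string \emph{far} if its symbol differs from $\mu[j]$ by more than $2H$. By the lemma, an unmarked endpoint of an aligned pair is not far.

\paragraph{Pairs with an unmarked endpoint.}
The unmarked symbol is within $H$ of the reference value of the other endpoint. If the other endpoint is far, the two symbols differ by more than $H>4s$, and the pair does not pass.

Otherwise the symbols $u,v$ differ by at most $3H=18\sigma s$. Hence
\[
\bigl|\lfloor u/s\rfloor-\lfloor v/s\rfloor-o\bigr|\le18\sigma+3<22\sigma ,
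\]
and the equation in the test holds if and only if it holds modulo $22\sigma$. (Keeping only a few digits at each scale is also the approach of~\cite{LP11,GU18,SU19}. Here the marks make it exact.)

These pairs fall into two disjoint classes. In the first, the pattern position is unmarked and the text position is not far. In the second, the pattern position is marked but not far, and the text position is unmarked. Fix a class and a residue modulo $22\sigma$. All remaining conditions concern one endpoint at a time, so one convolution counts the pairs that satisfy them. Thus $44\sigma$ convolutions count all passing pairs with an unmarked endpoint exactly, for all $y\in Y$.

\paragraph{Pairs with two marked endpoints.}
Define strings $S'$ and $P'$ of lengths $m_1+r$ and $m_1$. Let $S'[j]=\lfloor S[j]/s\rfloor$ if $j$ is marked and $f(S[j])=1$. Let $P'[i]=\lfloor P[i]/s\rfloor+o$ if $i$ is marked and $g(P[i])=1$. Fill all other positions of both strings with one common blank symbol.

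Let $V(y)$ be the number of aligned pairs at location $y$ that are not both blank. It is computed exactly by one convolution, and $V(y)\le2M$. The count we want is $V(y)$ minus the Hamming distance of $P'$ and $S'$ at $y$. That distance is at most $V(y)$, so one call to $\Dist_0(\eta)$ gives the count with error at most $2\eta M$.

\paragraph{Bounding the error.}
A test of width $s$ has weight $O(s^p)$ and $M=O(\lambda^{p+1}K/(\sigma s)^p)$, so the width cancels. Summing over the tests and both halves,
\begin{equation}\label{eq:error}
|e(x)-d_p(x)|\le O\bigl(L\lambda^{p+1}\eta K/\sigma^p\bigr)+mn^{-c}\qquad(x\in X).
\end{equation}
Take $\eta=\min\{\frac12,\,c'\epsilon\sigma^p/(L\lambda^{p+1})\}$, with $c$ a large constant and $c'$ a small one. Since $K\ge1$, the error is at most $\epsilon K/8$.

If $e(x)\ge3K/8$, then $d_p(x)\ge K/4$, so the reported value has relative error at most $\epsilon/2$. Otherwise $d_p(x)\le K/2$, as the next phase requires. Once $K<1$, all remaining distances are zero, because the symbols are integers.

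There are $O(\log n)$ phases. Each treats $\ot(n/m)$ combinations of a group, a half and a test, and each combination costs $\ot(m\sigma)$ time and one call. This proves Theorem~\ref{thm:reduction}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (a), take $\sigma=\lceil(m\epsilon^2)^{-1/(2p+1)}\rceil$. Then $(\epsilon\sigma^p)^{-2}\le m\sigma$, so by Theorem~\ref{thm:known}(i) each call costs $\ot(m\sigma)$. The total is $\ot(n\sigma)$.

For (b), take $\sigma=\lceil\epsilon^{-1/(p+1)}\rceil$. Then $1/(\epsilon\sigma^p)\le\sigma$, and Theorem~\ref{thm:known}(ii) gives total time $n^{1+o(1)}\sigma$.

For (c), first run the reduction with $\epsilon=\frac12$ and $\sigma=1$, using Theorem~\ref{thm:known}(iii). This takes $\ot(n)$ time. Let $X$ be the set of locations whose estimate is at most $3k/2$. It contains every location with $d_p(x)\le k$, and $d_p(x)\le3k$ on $X$.

Now run one phase on $X$ with $K=3k$ and $\sigma=\lceil(k/\sqrt m)^{1/(p+1)}\rceil$. All Hamming distances in its calls are at most $2M=\ot(k/\sigma^p)$. By Theorem~\ref{thm:known}(iv), each call can be answered exactly in $\ot(m+k\sqrt m/\sigma^p)=\ot(m\sigma)$ time. Only the term $mn^{-c}$ remains in \eqref{eq:error}, so rounding gives the integers $d_p(x)$.
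\end{proof}

\section{Constructing the Tests}\label{sec:tests}
We prove Lemma~\ref{lem:tests} with the one-dimensional decomposition that underlies the fast multipole method~\cite{GR87}.

\paragraph{The scale of a pair.}
Let $o_j=\lfloor u/2^j\rfloor-\lfloor v/2^j\rfloor$. If $|o_j|\le1$ then $|o_{j+1}|\le1$, and $o_j=0$ once $2^j\ge U$. Say that $(u,v)$ has \emph{scale} $j$ if $|o_j|\ge2$ and $|o_{j+1}|\le1$. A pair with $|u-v|\ge2$ has exactly one scale, and other pairs have none. The scale is $j$ exactly in the following four disjoint cases:
\[
o_j=2;\qquad o_j=-2;\qquad o_j=3\text{ and }\lfloor v/2^j\rfloor\text{ even};\qquad o_j=-3\text{ and }\lfloor u/2^j\rfloor\text{ even}.
\]
Each case is a test of width $2^j$. Pairs with $|u-v|=1$ are handled by two more tests, of width $1$ and weight $1$, with $o=\pm1$. Pairs with $u=v$ contribute zero.

\paragraph{Separating the variables.}
Fix $s=2^j$ and one of the four cases, with $o=o_j$. Put $\bar u=2(u\bmod s)/s-1$ and $\bar v=2(v\bmod s)/s-1$. Both lie in $[-1,1]$, and $u-v=s\bigl(o+(\bar u-\bar v)/2\bigr)$. Since $|o|\ge2$, the binomial series gives
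\[
|u-v|^p=(s|o|)^p\Bigl(1+\frac{\bar u-\bar v}{2o}\Bigr)^p
=(s|o|)^p\sum_{h\ge0}\binom ph(2o)^{-h}\sum_{i=0}^h\binom hi\,\bar u^{\,i}(-\bar v)^{h-i}.
\]
For fixed $p>0$, the numbers $\binom ph$ are bounded. So the absolute values of the coefficients of degree $h$ sum to $O(s^p2^{-h})$. As $s^p\le n^{O(1)}$, stopping at $h=O(\log n)$ causes error at most $n^{-c}/2$ and leaves $O(\log^2n)$ monomials.

Truncate each factor $\bar u^{\,i}$ to $O(\log n)$ binary digits. It becomes a linear combination of $O(\log n)$ functions from $[U]$ to $\{0,1\}$, one for each digit position and sign, with coefficients of absolute value at most $1$. Do the same for $(-\bar v)^{h-i}$, multiply out, and multiply by the test that defines the case. Every resulting term is a test of width $s$ with a weight of absolute value $O(s^p)$.

With $O(\log n)$ digits for the factors and the weights, the additional error is at most $n^{-c}/2$. There are $O(\log^4n)$ tests for each of the $O(\log n)$ scales. This proves Lemma~\ref{lem:tests}.\qed

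\section{Computing the Marks}\label{sec:marks}
\paragraph{Intuition.}
We adapt the marking argument of Uzna\'nski~\cite[Lemmas 2.1 and 2.2]{Uzn26}, from which we take the set of offsets and the bitwise vote. That argument needs most aligned symbols to be equal. Ours are only close, and rounding to one grid may separate many close pairs. We therefore vote in three staggered grids, at most one of which can cut a short interval.

\paragraph{The offsets.}
Let $Z_0=\{0\}$ and $Z_{q+1}=Z_q+Y$. Each step takes one convolution. Since $0\in Y$, we have $Z_q\subseteq Z_{q+1}$. Also $|Z_\lambda|\le\lambda r+1\le2m\le(5/4)^\lambda$. Hence $|Z_{q+1}|\le\frac54|Z_q|$ for some $q<\lambda$. Fix such a $q$ and put $Z=Z_q$. For $y\in Y$, both $Z$ and $Z+y$ lie in $Z_{q+1}$, so
\begin{equation}\label{eq:overlap}
|Z\setminus(Z+y)|=|(Z+y)\setminus Z|\le|Z|/4 .
\end{equation}
For $j\in[m_1+r]$ and $z\in Z$ we have $j+z<m_1+\lambda r\le m$.

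\paragraph{The vote.}
For $e\in\{0,1,2\}$ let $c_e(u)=\lfloor(u+eH/3)/H\rfloor$ be the cell of $u$ in grid $e$, written with a fixed number $O(\log n)$ of bits. The \emph{votes} at $j$ in grid $e$ are the $|Z|$ numbers $c_e(S[j+z])$, $z\in Z$. One convolution per bit and grid counts the ones among the votes at every $j$. Let $\mu_e[j]$ be the bitwise majority, with ties broken towards zero, and set
\[
\mu[j]=\operatorname{median}\{H\mu_e[j]-eH/3: e=0,1,2\}.
\]
A symbol $u$ is \emph{$e$-stable at $j$} if every bit of $c_e(u)$ agrees with more than $\frac34$ of the votes at $j$ in grid $e$. Mark position $j$ of either string unless its symbol is $e$-stable at $j$ for at least two values of $e$. All of this takes $\ot(m)$ time.

\paragraph{Unmarked symbols.}
Let $i\in[m_1]$ and $y\in Y$, and suppose that $u$ is $e$-stable at one of $i$ and $i+y$. By \eqref{eq:overlap}, every bit of $c_e(u)$ agrees with more than half of the votes at both positions. Thus $\mu_e[i]=\mu_e[i+y]=c_e(u)$. Moreover, $Hc_e(u)-eH/3$ lies in $(u-H,u]$.

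If $u$ is an unmarked $P[i]$ or $S[i+y]$, this holds for two of the three grids. Both medians $\mu[i]$ and $\mu[i+y]$ then lie in $(u-H,u]$, as the lemma requires.

\paragraph{Counting the marks.}
Let $\rho=H/(14\lambda)$ and $h=K/\rho^p$. For each $y\in Y$, at most $h$ indices $i\in[m]$ have $|S[i+y]-P[i]|>\rho$. Applying this to $y$ and to $0$, at most $2h$ indices $i\in[m]$ have $|S[i+y]-S[i]|>2\rho$.

Fix $z\in Z$ and write it as a sum of $q$ elements of $Y$. Starting from $j\in[m_1+r]$, add these elements one at a time. All intermediate indices lie in $[m]$, so each step is longer than $2\rho$ in value for at most $2h$ choices of $j$. Therefore $|S[j+z]-S[j]|\le2q\rho$ for all but $2qh$ indices $j\in[m_1+r]$. Using $0\in Y$ once more, $|S[j+z]-P[j]|\le(2q+1)\rho$ for all but $(2q+1)h$ indices $j\in[m_1]$.

Call $z$ \emph{bad} for a position $j$ with symbol $u$ if $|S[j+z]-u|>H/7$. Since $(2q+1)\rho<2\lambda\rho=H/7$, each $z$ is bad for at most $2\lambda h$ positions of each string. So at most $8\lambda h=M$ positions of each string have $|Z|/4$ or more bad offsets.

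Consider any other position $j$, with symbol $u$. The interval $[u-H/7,u+H/7]$ is shorter than $H/3$, so it contains at most one multiple of $H/3$. Each such multiple is a cell boundary of exactly one grid, and there are no other boundaries. Hence $c_e$ is constant on the interval for at least two values of $e$. In those grids more than $\frac34$ of the votes at $j$ equal $c_e(u)$, so the position is unmarked. This proves Lemma~\ref{lem:marks}.\qed

\end{document}
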